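\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\trasdim}{trasdim}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}
\title{On Asymptotic Property C for Infinite Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable restricted direct product of countable groups, or of arbitrary $1$-discrete metric spaces, has asymptotic property C whenever every factor does. This was known for factors of finite asymptotic dimension. We also prove that asymptotic property C is preserved by wreath products, and that it holds for all finitely generated linear groups and all countable solvable groups. Finally, for spaces of bounded geometry, hyperbolic property C and weak hyperbolic property C are both equivalent to asymptotic property C.
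\end{abstract}

\maketitle

\section{Introduction}
Gromov's asymptotic dimension \cite{gromov} is infinite for many familiar groups, such as $\bigoplus\mathbb Z$ and $\mathbb Z\wr\mathbb Z$. Two weaker conditions that apply to such groups are Dranishnikov's asymptotic property C \cite{dranishnikov} and finite decomposition complexity (FDC) \cite{gty}. Groups with FDC are closed under extensions and direct unions, and include all countable linear and elementary amenable groups \cite{gty}. Much less is known for asymptotic property C. It is preserved by finite products \cite{bellnagorko, davila}, by free products \cite{bellnagorko}, and by extensions whose kernel has finite asymptotic dimension \cite{beckhardtgoldfarb, bellnagorko}. Yamauchi \cite{yamauchi} proved it for $\bigoplus \mathbb Z$. Davila \cite{davila} extended this to restricted direct products of countable groups of finite asymptotic dimension, as a partial answer to Question 3.2 of \cite{yamauchi}. Versions for metric spaces, again with finite-dimensional factors, are due to Dydak \cite{dydak} and Orzechowski \cite{orzechowski}. Zhu and Wu \cite{zhuwu} proved that $\mathbb Z\wr\mathbb Z$ has asymptotic property C.

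In Section 3 we remove the dimension hypothesis from Davila's theorem: a restricted product has asymptotic property C if and only if all its factors do (Theorem \ref{thm:product}). The factors may be any $1$-discrete metric spaces, and the infinite product needs just one more family of sets than a suitable finite subproduct. We then show that $H\wr Q$ has asymptotic property C whenever $H$ and $Q$ do (Theorem \ref{thm:wreath}), and that every finitely generated linear group has it (Theorem \ref{thm:linear}). For infinite products and wreath products, the corresponding statements were known for the formally weaker finite APC-decomposition complexity of \cite{bgn}.

Davila also defined two hyperbolic variants of asymptotic property C, and showed that they lie between it and straight finite decomposition complexity. In Section 4 we prove that for spaces of bounded geometry
$$\textit{asymptotic property C}\iff\textit{hyperbolic property C}\iff\textit{weak hyperbolic property C}.$$
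The same argument handles extensions with locally virtually nilpotent kernel, and hence all countable solvable groups.

The idea of cutting one factor in places that depend on the other factor comes from \cite{yamauchi}, and is used in \cite{davila, zhuwu} with explicit covers of lines and trees. Lemma \ref{lem:rows} does this for arbitrary spaces with asymptotic property C. It is a coarse relative of Toru\'nczyk's theorem on finite-dimensional maps \cite{torunczyk}. Two later proofs combine spheres of random radius with the local lemma, a technique used for graphs of polynomial growth in \cite{krauthgamerlee, bernshteynyu}. We do not decide whether asymptotic property C is preserved by all extensions or all direct unions (compare \cite[Question 7.3]{dydak}), or whether it follows from FDC (see \cite{bgn}).

\section{Preliminaries}
Let $X$ be a metric space. We write $\bar B(x,s)$ for the closed ball, and $A^{+s}=\bigcup_{a\in A}\bar B(a,s)$. We say $X$ has \textit{bounded geometry} if for each $s$ the cardinalities of the balls $\bar B(x,s)$ have a finite upper bound. Countable groups carry proper left-invariant metrics. These have bounded geometry and are unique up to coarse equivalence \cite{smith}.

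A family of subsets of $X$ is \textit{$r$-disjoint} if points in different members are more than $r$ apart. An \textit{$r$-chain} is a finite sequence in which consecutive points are at most $r$ apart. The \textit{$r$-components} of $A\subset X$ are the classes of points joined by $r$-chains in $A$. We call $A$ \textit{$(r,D)$-small} if its $r$-components have diameter at most $D$, and \textit{$r$-small} if this holds for some $D$. Thus $A$ is $r$-small exactly when it is the union of a uniformly bounded $r$-disjoint family, and the definition in \cite{dranishnikov} reads as follows.

\begin{definition}
A metric space $X$ has \textit{asymptotic property C} if for every sequence $R_0,R_1,\dots$ of positive reals we can write $X=A_0\cup\dots\cup A_n$, for some $n$, with each $A_i$ being $R_i$-small.
\end{definition}

Restricting to nondecreasing sequences gives the same notion. The property passes to coarsely embedded spaces, follows from finite asymptotic dimension, and is preserved by finite products \cite{bellnagorko, davila}. Finite products carry the maximum metric unless stated otherwise. A set that is $r$-small for the maximum metric is also $r$-small for the sum metric.

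Part (2) of the next lemma is the usual step in the finite union theorem \cite{belldranishnikov}.

\begin{lem}\label{lem:union}
Let $A$ and $B$ be subsets of a metric space.
\begin{enumerate}
\item If $A$ is $(r+2s,D)$-small, then $A^{+s}$ is $(r,D+2s)$-small.
\item If $A$ is $(r,D)$-small and $B$ is $(D+2r,E)$-small, then $A\cup B$ is $(r,E+2D+2r)$-small.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), move each point of an $r$-chain by at most $s$ into $A$. For (2), take an $r$-chain in $A\cup B$. Each run of consecutive points outside $B$ has diameter at most $D$. So the points of the chain in $B$ form a $(D+2r)$-chain. If there are any such points, every other point is within $D+r$ of one of them.
\end{proof}

\begin{definition}
A set $Z\subset X$ is \textit{$R$-coverable} if for every sequence $R_1,R_2,\dots$ of positive reals we can write $Z=W_0\cup\dots\cup W_n$, where $W_0$ is $R$-small and $W_i$ is $R_i$-small for $i\geq1$.
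\end{definition}

\begin{lem}\label{lem:assemble}
Suppose that for every sequence $R_0,R_1,\dots$ of positive reals we can write $X=Z_0\cup\dots\cup Z_k$ with each $Z_i$ being $R_i$-coverable. Then $X$ has asymptotic property C.
\end{lem}
\begin{proof}
Cover $Z_0$ using the scale $R_0$ and the sequence $R_{k+1},R_{k+2},\dots$. Only finitely many terms are used. Cover $Z_1$ using $R_1$ and the unused tail of that sequence, and continue up to $Z_k$.
\end{proof}

A metric space is \textit{$1$-discrete} if distinct points are at least $1$ apart. Following \cite{davila}, the \textit{restricted product} $\times_{i=1}^\infty X_i$ of pointed metric spaces consists of the sequences that equal the base point in all but finitely many places, with
$$d(a,b)=\sum_{i=1}^\infty i\, d(a_i,b_i).$$
For countable groups with integer-valued proper left-invariant metrics, based at the identity, this is a proper left-invariant metric on the direct sum.

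We use the Lov\'asz local lemma in the following form. The finite case is \cite[Corollary 5.1.2]{alonspencer}, and the general case follows by compactness.

\begin{lem}\label{lem:lll}
Consider countably many independent random variables, each with finitely many values, and a family of events, each determined by a specified finite set of the variables. Suppose each event has probability at most $p$ and shares a variable with at most $\Delta$ other events. If $ep(\Delta+1)\leq1$, then some assignment of values avoids all the events.
\end{lem}

A metric space is \textit{$M$-doubling} if, for every $s>0$, each subset of diameter at most $s$ is covered by $M$ subsets of diameter at most $s/2$. Assouad's theorem \cite[Theorem 12.2]{heinonen} gives $n$ and $C$, depending only on $M$, such that every $M$-doubling space has a map $g$ to $\mathbb R^n$ with
$$C^{-1}d(x,y)^{1/2}\leq\|g(x)-g(y)\|\leq C\,d(x,y)^{1/2}.$$
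Throughout, $\mathbb R^n$ carries the maximum norm.

A set $U\subset X$ is \textit{$(N,R)$-large scale doubling} if, for $r\geq R$, its intersection with any open ball of radius $2r$ in $X$ is covered by $N$ open balls of radius $r$. A family is \textit{weakly uniformly large scale doubling} if one pair $(N,R)$ works for all its members. It is \textit{uniformly large scale doubling} if, in addition, each finite union of members is $(N,R')$-large scale doubling for some $R'$.

\section{Asymptotic Property C}
We begin by splitting a product into a set with small rows and a set with small columns.

\begin{lem}\label{lem:rows}
Let $X$ and $Y$ have asymptotic property C, and let $r>0$. There are $D\geq0$ and $P\subset X\times Y$ such that:
\begin{enumerate}
\item[(a)] for every $T\subset Y$ of diameter at most $r$, the set
$$P_T=\{x\in X:(x,y)\in P\text{ for some }y\in T\}$$
is $(r,D)$-small;
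\item[(b)] for every $x\in X$, the set $\{y\in Y:(x,y)\notin P\}$ is $(r,D)$-small.
\end{enumerate}
\end{lem}
\begin{proof}
We first color $X$ at an infinite sequence of scales. Put $D_0=0$. Given $D_{j-1}$, apply asymptotic property C of $X$ to the constant sequence $D_{j-1}+2r$. This gives numbers $N_j,E_j$ and a function
$$t_j:X\to\{2,4,\dots,2N_j\}$$
whose level sets are $(D_{j-1}+2r,E_j)$-small. Put $D_j=E_j+2D_{j-1}+2r$. By Lemma \ref{lem:union}(2) and induction on $n$,
\begin{equation}\label{eq:levels}
t_1^{-1}(c_1)\cup\dots\cup t_n^{-1}(c_n)\ \text{ is $(r,D_n)$-small for all } c_1,\dots,c_n.
\end{equation}

Now apply asymptotic property C of $Y$ to the sequence $(4N_j+1)r$. We get $Y=B_1\cup\dots\cup B_n$ and $E\geq 0$ such that each $B_j$ is $((4N_j+1)r,E)$-small. Let
$$u_j(y)=\lceil d(y,B_j)/r\rceil,$$
with $u_j=\infty$ if $B_j$ is empty. For nonempty $B_j$, the values of $u_j$ at points at most $r$ apart differ by at most $1$. Define
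$$P=\{(x,y):t_j(x)=u_j(y)\text{ for some }j\leq n\}.$$

If $T$ has diameter at most $r$, then each $u_j$ takes at most one even value on $T$. So $P_T$ lies in a set of the form \eqref{eq:levels}. This proves (a).

For (b), fix $x$ and take an $r$-chain of points $y$ with $(x,y)\notin P$. Its first point lies in some $B_j$, where $u_j=0<t_j(x)$. Along the chain $u_j$ changes by at most $1$ at each step and never equals $t_j(x)$. Hence $u_j<2N_j$ on the whole chain, and the chain lies in $B_j^{+2N_jr}$. By Lemma \ref{lem:union}(1) its diameter is at most $E+4N_jr$.
\end{proof}

In the next lemma, the number of sets does not depend on $Y$.

\begin{lem}\label{lem:oneextra}
Let $X$ and $Y$ have asymptotic property C, and let $R_0,\dots,R_n>0$. Suppose $X=A_1\cup\dots\cup A_n$ with each $A_i$ being $R_i$-small. Then there are $D\geq 0$ and a cover $X\times Y=W_0\cup\dots\cup W_n$ such that $W_i$ is $(R_i,D)$-small for $i\geq1$, and every row $\{x:(x,y)\in W_0\}$ is $(R_0,D)$-small.
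\end{lem}
\begin{proof}
We may assume that the $A_i$ are disjoint and that each $A_i$ is $(R_i,E)$-small. Choose a point in each $R_i$-component of each $A_i$, and let $b(x)$ be the chosen point in the component of $x$. Apply Lemma \ref{lem:rows} with $r=\max(R_0+2E,R_1,\dots,R_n)$ to get $P$ and a constant $D'$. Put
$$W_0=\{(x,y):(b(x),y)\in P\},\qquad W_i=\{(x,y):x\in A_i,\ (b(x),y)\notin P\}.$$
These sets cover $X\times Y$. The row of $W_0$ at $y$ lies in $(P_{\{y\}})^{+E}$, so it is $(R_0,D'+2E)$-small. Along an $R_i$-chain in $W_i$, the first coordinate stays in one $R_i$-component of $A_i$, so $b(x)$ is constant. By Lemma \ref{lem:rows}(b), the second coordinates then form a set of diameter at most $D'$. So we can take $D=D'+2E$.
\end{proof}

\begin{thm}\label{thm:product}
Let $(X_i)_{i=1}^\infty$ be pointed $1$-discrete metric spaces. Then $X=\times_{i=1}^\infty X_i$ has asymptotic property C if and only if every $X_i$ does.

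In that case, let $H_k=X_1\times\dots\times X_k$, with the metric induced from $X$. If $k\geq R_0$ and $H_k$ is a union of $R_i$-small sets for $i=1,\dots,n$, then $X$ is a union of $R_i$-small sets for $i=0,\dots,n$.
\end{thm}
\begin{proof}
Each $X_i$ coarsely embeds in $X$, which gives one direction. Suppose that every $X_i$ has asymptotic property C. Then so does every $H_k$, and it suffices to prove the last assertion.

Choose an integer $m>k$ with $m\geq R_i$ for $0\leq i\leq n$. Write $X=H_k\times Y\times Z$, where $Y=X_{k+1}\times\dots\times X_m$ and $Z$ is the restricted product of the remaining factors, both with the induced metric. Distinct points of $Y$ are more than $R_0$ apart, and distinct points of $Z$ are more than $m$ apart. The space $Y$ has asymptotic property C, so Lemma \ref{lem:oneextra} gives a cover $W_0,\dots,W_n$ of $H_k\times Y$.

The sets $W_i\times Z$ cover $X$. For $i\geq1$, the $Z$-coordinate is constant along any $R_i$-chain, so $W_i\times Z$ is $R_i$-small. Along an $R_0$-chain both the $Y$-coordinate and the $Z$-coordinate are constant. So an $R_0$-chain in $W_0\times Z$ lies in a single row of $W_0$, and $W_0\times Z$ is $R_0$-small.
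\end{proof}

\begin{cor}\label{cor:sum}
A countable direct sum of countable groups with asymptotic property C has asymptotic property C. \qed
\end{cor}

Some discreteness is needed in Theorem \ref{thm:product}. If every $X_i$ is $\mathbb R$, then $X$ contains normed spaces of every finite dimension. By rescaling, a cover of $X$ by $n+1$ sets that are $1$-small would bound all their asymptotic dimensions by $n$.

The theorem also bounds Radul's transfinite asymptotic dimension \cite{radul}. Let $A(X)$ be the collection of finite nonempty $\sigma\subset\mathbb N$ such that $X$ is not a union of $i$-small sets indexed by $i\in\sigma$. For a collection $M$ of finite nonempty sets, put $M^a=\{\tau\neq\emptyset:a\notin\tau,\ \tau\cup\{a\}\in M\}$. Set $\Ord\emptyset=0$, and $\Ord M=\sup_a(\Ord M^a+1)$ otherwise. Then $\trasdim X=\Ord A(X)$.

\begin{cor}
If the spaces $X_i$ in Theorem \ref{thm:product} have asymptotic property C, then
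$$\sup_k\trasdim H_k\leq\trasdim X\leq\sup_k\,(\trasdim H_k+1).$$
The two bounds agree unless $\trasdim H_k$ is eventually constant.
\end{cor}
\begin{proof}
We have $A(H_k)\subset A(X)$, and the theorem says that $A(X)^a\subset A(H_a)$. Both inequalities follow because $\Ord$ is monotone under inclusion.
\end{proof}

For finite-dimensional factors the upper bound is at most $\omega$, the bound found in \cite{orzechowski} for $0$-hyperbolic factors. We turn to restricted wreath products.

\begin{thm}\label{thm:wreath}
If $H$ and $Q$ are countable groups with asymptotic property C, then $H\wr Q$ has asymptotic property C.
\end{thm}
\begin{proof}
Let $\Phi$ be the group of finitely supported functions $Q\to H$, with the supremum metric, so that $H\wr Q=\Phi\rtimes Q$. Define the distance from $(\varphi,q)$ to $(\varphi',q')$ as the least $s$ such that
$$d(q,q')\leq s,\qquad d(\varphi,\varphi')\leq s,\qquad \varphi=\varphi'\text{ outside }\bar B(q,s)\cap\bar B(q',s).$$
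This is a proper left-invariant metric. By Lemma \ref{lem:assemble} and asymptotic property C of $Q$, it suffices to show that $\Phi\times A$ is $R_0$-coverable whenever $A\subset Q$ is $2R_0$-small. Fix $R_1,R_2,\dots$.

Let $\mathcal V$ be the family of $2R_0$-components of $A$. The sets $\Omega_V=V^{+R_0}$, for $V\in\mathcal V$, are pairwise disjoint, and their cardinalities are bounded by some $m$. A \textit{$V$-line} is the set of all $\varphi\in\Phi$ with prescribed values outside $\Omega_V$; it is isometric to $H^{\Omega_V}$. Call $S\subset\Phi$ \textit{$(r,D)$-small along $V$} if it meets every $V$-line in an $(r,D)$-small set.

The space $H^m$ is a union of $R_i$-small sets for $i=1,\dots,n$, for some $n$. The same therefore holds for every $H^{\Omega_V}$. Put $R=\max(R_0,\dots,R_n)$. Lemma \ref{lem:oneextra}, applied to $H^{\Omega_V}$ and $H^{V^{+R}\setminus\Omega_V}$, gives a cover $W_0^V,\dots,W_n^V$ of $H^{V^{+R}}$. Only finitely many pairs of spaces occur up to isometry, so one constant $D_0$ serves for all $V$. In particular
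$$S^0_V=\{\varphi\in\Phi:\varphi|_{V^{+R}}\in W^V_0\}$$
is $(R_0,D_0)$-small along $V$.

Join distinct $V,V'\in\mathcal V$ by an edge if $d(V,V')\leq R$. This graph has bounded degree, so we can color its edges with colors $1,\dots,p$ so that edges with a common vertex have different colors. For $c=1,\dots,p$ we construct a constant $D_c$ and sets $S_V^c\supset S_V^{c-1}$, each $(R_0,D_c)$-small along $V$, such that for every edge $\{V,V'\}$ of color $c$,
\begin{equation}\label{eq:far}
\varphi\notin S^c_V\ \text{ and }\ \varphi'\notin S^c_{V'}\quad\Longrightarrow\quad d(\varphi,\varphi')>R.
\end{equation}

Put $s=D_{c-1}+2R_0$. For an edge $\{V,V'\}$ of color $c$, apply Lemma \ref{lem:rows} to $H^{\Omega_V}$ and $H^{\Omega_{V'}}$ with $r=s+2R$. As before, one constant $D$ serves for all such edges. With $P$ as in that lemma, put
$$\tilde P=\{\varphi\in\Phi:(\varphi|_{\Omega_V},\varphi|_{\Omega_{V'}})\in P\},$$
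$$S_V^c=S_V^{c-1}\cup\tilde P^{+R},\qquad S_{V'}^c=S_{V'}^{c-1}\cup(\Phi\setminus\tilde P).$$
At vertices with no edge of color $c$, leave the set unchanged. Then \eqref{eq:far} holds.

On a $V'$-line the restriction to $\Omega_V$ is constant, so $\Phi\setminus\tilde P$ is $(s,D)$-small along $V'$ by Lemma \ref{lem:rows}(b). On a $V$-line the restriction to $\Omega_{V'}$ has a constant value $y$. The part of $\tilde P^{+R}$ on this line lies in $(P_T)^{+R}$, where $T=\bar B(y,R)$. By Lemmas \ref{lem:rows}(a) and \ref{lem:union}(1), $\tilde P^{+R}$ is $(s,D+2R)$-small along $V$. Lemma \ref{lem:union}(2), applied on each line, now gives $D_c$.

Put $S_V=S_V^p$, and for $1\leq i\leq n$ define
$$W_0=\bigcup_{V\in\mathcal V}S_V\times V,\qquad W_i=\bigcup_{V\in\mathcal V}\{\varphi\notin S_V:\varphi|_{V^{+R}}\in W_i^V\}\times V.$$
These sets cover $\Phi\times A$, since $S_V\supset S_V^0$.

Along an $R_0$-chain in $W_0$, the point $q$ stays in one $V$, so $\varphi$ stays on one $V$-line. Hence $\varphi$ varies by at most $D_p$. Along an $R_i$-chain in $W_i$, the point $q$ stays in one $V$ by \eqref{eq:far}, so $\varphi$ changes only on $V^{+R}$. Its restrictions to $V^{+R}$ form an $R_i$-chain in $W_i^V$, so $\varphi$ varies by at most $D_0$. In both cases $q$ and all places where $\varphi$ changes lie in $V^{+R}$, whose diameter is bounded independently of $V$. Thus $W_i$ is $R_i$-small for $0\leq i\leq n$.
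\end{proof}

In bounded geometry, the projection of a product onto a factor can be replaced by a more general map. A map $f:X\to Y$ is \textit{uniformly expansive} if $d(f(x),f(x'))\leq\rho(d(x,x'))$ for some positive nondecreasing function $\rho$. It is \textit{uniformly proper on} a family $\mathcal L$ of subsets of $X$ if for each $s$ there is $S$ such that $d(x,x')\leq S$ whenever $x,x'$ lie in one member of $\mathcal L$ and $d(f(x),f(x'))\leq s$.

\begin{prop}\label{prop:map}
Let $X$ have bounded geometry, and let $\mathcal L$ be an $R_0$-disjoint family in $X$. Suppose that $Y$ has asymptotic property C and that $f:X\to Y$ is uniformly expansive and uniformly proper on $\mathcal L$. Then $Z=\bigcup\mathcal L$ is $R_0$-coverable.
\end{prop}
\begin{proof}
Fix $R_1,R_2,\dots$. Write $Y=A_1\cup\dots\cup A_n$ with each $A_i$ being $\rho(R_i)$-small, and put $Z_i=Z\cap f^{-1}(A_i)$. The images of $R_i$-chains in $Z_i$ have uniformly bounded diameter. So there is an integer $c\geq1$ such that each of these chains contains at most $c$ distinct points of any one $L\in\mathcal L$. Let $R=\max(R_1,\dots,R_n)$, and let the integer $v$ bound the cardinality of the closed $R$-balls of $X$.

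Put $h=\rho(R_0)$ and $N_j=2^{j+1}v^c$. Write $Y=B_1\cup\dots\cup B_m$ with each $B_j$ being $(2N_j+2)h$-small. Consider the triples $\alpha=(L,j,B)$, where $L\in\mathcal L$ and $B$ is a $(2N_j+2)h$-component of $B_j$. For $x\in L$ put
$$u_\alpha(x)=\lceil d(f(x),B)/h\rceil,\qquad T_\alpha=\{x\in L:u_\alpha(x)\leq N_j\}.$$
Discard the triples with $T_\alpha$ empty. The sets $T_\alpha$ have uniformly bounded diameter, so each has at most $C$ points, for some $C$. For each $j$, a point of $Z$ lies in at most one $T_\alpha$ with middle index $j$.

Choose $t_\alpha\in\{1,\dots,N_j\}$ uniformly and independently, and let
$$\Sigma=\bigcup_\alpha\{x\in T_\alpha:u_\alpha(x)=t_\alpha\}.$$
An $R_0$-chain in $Z\setminus\Sigma$ lies in one $L$, and $u_\alpha$ vanishes at its first point for some $\alpha$. Along the chain $u_\alpha$ changes by at most $1$ at each step and avoids $t_\alpha$, so the chain lies in $T_\alpha$. Thus $W_0=Z\setminus\Sigma$ is $R_0$-small for every choice of the $t_\alpha$.

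Each point lies in $\Sigma$ with probability at most $\sum_j1/N_j\leq v^{-c}/2$. These events are independent for points in different members of $\mathcal L$. Fix an integer $\ell$. For each $i$ and each $R_i$-chain $\gamma$ of $c\ell$ distinct points of $Z_i$, consider the event $\gamma\subset\Sigma$. Since $\gamma$ meets at least $\ell$ members of $\mathcal L$, this event has probability at most $p=2^{-\ell}v^{-c\ell}$.

The event is determined by the at most $c\ell m$ variables $t_\alpha$ for which $T_\alpha$ meets $\gamma$. Each point lies on at most $c\ell v^{c\ell}$ of our chains. So the event shares a variable with at most $\Delta=(c\ell)^2mCv^{c\ell}$ others. For large $\ell$ we have $ep(\Delta+1)\leq1$, and Lemma \ref{lem:lll} gives a choice of the $t_\alpha$ for which $\Sigma$ contains none of these chains. Then $W_i=\Sigma\cap Z_i$ is $(R_i,c\ell R_i)$-small, and $Z=W_0\cup\dots\cup W_n$.
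\end{proof}

This gives a second extension of Corollary \ref{cor:sum}.

\begin{cor}
Let $G$ be a countable group that is an increasing union of subgroups $G_k$ with asymptotic property C. If each $G_k$ is a retract of $G$, then $G$ has asymptotic property C.
\end{cor}
\begin{proof}
Given $R_0$, choose $G_k$ containing $\bar B(1,R_0)$. Its left cosets form an $R_0$-disjoint family. A retraction $G\to G_k$ is a homomorphism, so it is uniformly expansive, and it is isometric on each left coset. By Proposition \ref{prop:map}, $G$ is $R_0$-coverable.
\end{proof}

For linear groups we need two results from the section on linear groups in \cite{gty}. An \textit{archimedean norm} on a field $K$ is the absolute value coming from an embedding $K\to\mathbb C$. A \textit{discrete norm} is an ultrametric absolute value with discrete value group. For $g\in GL_n(K)$ and a discrete norm $\gamma$, let $\ell_\gamma(g)$ be the logarithm of the largest $\gamma$-value of an entry of $g$ or $g^{-1}$. For an archimedean norm, let $\ell_\gamma(g)=\log\max(\|g\|,\|g^{-1}\|)$, using the operator norm in $GL_n(\mathbb C)$.
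\begin{enumerate}
\item[(i)] In both cases $GL_n(K)$ has finite asymptotic dimension for the pseudometric $\ell_\gamma(g^{-1}h)$.
\item[(ii)] Let $A$ be a finitely generated subring of a finitely generated field $K$. There is a finite set $\mathcal N$ of discrete norms on $K$ with the following property. For each $k$ there is a finite set $\mathcal F_k$ of archimedean norms on $K$ such that, for every $s$, only finitely many $a\in A$ satisfy $\gamma(a)\leq e^k$ for all $\gamma\in\mathcal N$ and $\gamma(a)\leq e^s$ for all $\gamma\in\mathcal F_k$.
\end{enumerate}

\begin{thm}\label{thm:linear}
Every finitely generated subgroup $G$ of $GL_n(K)$, for any field $K$, has asymptotic property C.
\end{thm}
\begin{proof}
We have $G\subset GL_n(A)$ for a finitely generated subring $A$, and we may assume that $K$ is its field of fractions. For a finite set $\mathcal E$ of norms, let $Y_{\mathcal E}$ be $G$ with the pseudometric $\sum_{\gamma\in\mathcal E}\ell_\gamma(g^{-1}h)$, with points at distance zero identified. By (i), $Y_{\mathcal E}$ has finite asymptotic dimension. The natural map $G\to Y_{\mathcal E}$ is Lipschitz for the word metric.

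Given $R_0,R_1,\dots$, pull back a suitable cover of $Y_{\mathcal N}$. This gives $G=Z_0\cup\dots\cup Z_p$ and a number $k$ such that each $R_i$-component of $Z_i$ has image of diameter at most $k$ in $Y_{\mathcal N}$. Suppose $g$ and $h$ lie in one such component and their images in $Y_{\mathcal F_k}$ are at most $s$ apart. By (ii), the entries of $g^{-1}h$ lie in a finite set that depends only on $k$ and $s$. So $G\to Y_{\mathcal F_k}$ is uniformly proper on the family of $R_i$-components of $Z_i$. By Proposition \ref{prop:map}, each $Z_i$ is $R_i$-coverable, and Lemma \ref{lem:assemble} applies.
\end{proof}

\section{Hyperbolic Property C}
The following two properties were introduced in \cite{davila}.

\begin{definition}
A metric space has \textit{hyperbolic property C} if for every sequence $R_0,R_1,\dots$ of positive reals it is covered by finitely many families $\mathcal U_0,\dots,\mathcal U_k$, where $\mathcal U_i$ is $R_i$-disjoint and $\bigcup_i\mathcal U_i$ is uniformly large scale doubling. It has \textit{weak hyperbolic property C} if the same holds with $\bigcup_i\mathcal U_i$ weakly uniformly large scale doubling.
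\end{definition}

In the next proposition, the maps on different members of the family need not be related to one another.

\begin{prop}\label{prop:euclid}
Let $X$ have bounded geometry, let $n\geq1$, and let $\mathcal L$ be an $R_0$-disjoint family in $X$. Suppose there are maps $g_L:L\to\mathbb R^n$, for $L\in\mathcal L$, and nondecreasing functions $\rho_\pm$ tending to infinity, such that
$$\rho_-(d(x,y))\leq\|g_L(x)-g_L(y)\|\leq\rho_+(d(x,y))$$
for all $L$ and all $x,y\in L$. Then for every $R>0$, the set $Z=\bigcup\mathcal L$ is the union of one $R_0$-small set and $n$ sets that are $R$-small. In particular, $Z$ is $R_0$-coverable.
\end{prop}
\begin{proof}
Choose an integer $h>\rho_+(R_0)$. Let $v$ bound the cardinality of the closed balls of radius $nR$ in $X$. Let $c$ bound the cardinality of the preimage of a closed unit cube under any $g_L$; it exists by the lower estimate and bounded geometry. Let $N$ be a large integer, to be chosen below.

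For $\alpha=(L,z)\in\mathcal L\times Nh\mathbb Z^n$ and $x\in L$, put
$$u_\alpha(x)=\lceil\|g_L(x)-z\|/h\rceil,\qquad T_\alpha=\{x\in L:u_\alpha(x)\leq2N\}.$$
The sets $T_\alpha$ have uniformly bounded diameter. Each has at most $c(4Nh)^n$ points, and each point of $Z$ lies in at most $5^n$ of them. Choose $t_\alpha\in\{N+1,\dots,2N\}$ uniformly and independently, and put
$$\Sigma_\alpha=\{x\in T_\alpha:u_\alpha(x)=t_\alpha\},\qquad\Sigma=\bigcup_\alpha\Sigma_\alpha.$$
An $R_0$-chain in $Z\setminus\Sigma$ lies in one $L$, and its first point has $u_\alpha\leq N$ for some $\alpha$. Along the chain $u_\alpha$ changes by at most $1$ at each step and avoids $t_\alpha$, so the chain lies in $T_\alpha$. Thus $Z\setminus\Sigma$ is $R_0$-small for every choice of the $t_\alpha$.

For $x\in X$, consider the event that $\bar B(x,nR)$ meets $\Sigma_\alpha$ for at least $n+1$ indices $\alpha$. It is determined by the at most $5^nv$ variables $t_\alpha$ for which $T_\alpha$ meets this ball. Each $\Sigma_\alpha$ meets the ball with probability at most $v/N$. So we may take
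$$p=(5^nv^2/N)^{n+1},\qquad\Delta=5^nv\cdot c(4Nh)^n\cdot v$$
in Lemma \ref{lem:lll}. Since $p(\Delta+1)\to0$ as $N\to\infty$, we can fix $N$ and the $t_\alpha$ so that none of these events occurs.

For $x\in\Sigma$ and $0\leq j\leq n$, let $I_j(x)$ be the set of $\alpha$ for which $\Sigma_\alpha$ meets $\bar B(x,jR)$. Then
$$\emptyset\neq I_0(x)\subset I_1(x)\subset\dots\subset I_n(x),\qquad|I_n(x)|\leq n.$$
Hence the sets $W_j=\{x\in\Sigma:I_{j-1}(x)=I_j(x)\}$, for $1\leq j\leq n$, cover $\Sigma$. If $x,y\in W_j$ and $d(x,y)\leq R$, then $I_{j-1}(x)\subset I_j(y)=I_{j-1}(y)$, and the reverse inclusion holds by symmetry. So $I_{j-1}$ is constant and nonempty along any $R$-chain in $W_j$. Such a chain lies in $T_\alpha^{+nR}$ for a single $\alpha$, so $W_j$ is $R$-small.
\end{proof}

\begin{thm}\label{thm:hyperbolic}
For a metric space $X$ of bounded geometry, asymptotic property C, hyperbolic property C and weak hyperbolic property C are equivalent.
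\end{thm}
\begin{proof}
Each property in the list implies the next, directly from the definitions \cite[Proposition 4.3]{davila}. Suppose that $X$ has weak hyperbolic property C. Given $R_0,R_1,\dots$, take a cover by $R_i$-disjoint families $\mathcal U_0,\dots,\mathcal U_k$ whose members are all $(N,R)$-large scale doubling.

Let $U$ be one of these members, and let $S\subset U$ have diameter at most $s$. If $s\geq4R$, then $S$ lies in an open ball of radius $2s$. Three applications of the doubling condition cover $S$ by $N^3$ balls of radius $s/4$. If $s<4R$, then the cardinality of $S$ is bounded, by bounded geometry. So all the sets $U$ are $M$-doubling for a single $M$.

By Assouad's theorem, each $\mathcal U_i$ satisfies the hypothesis of Proposition \ref{prop:euclid}. Hence $\bigcup\mathcal U_i$ is $R_i$-coverable, and Lemma \ref{lem:assemble} applies.
\end{proof}

Proposition \ref{prop:euclid} also gives an extension theorem in which the kernel may have infinite asymptotic dimension.

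\begin{thm}\label{thm:extension}
Let $1\to K\to G\stackrel{\pi}{\longrightarrow}Q\to1$ be an exact sequence of countable groups. If $Q$ has asymptotic property C and every finitely generated subgroup of $K$ is virtually nilpotent, then $G$ has asymptotic property C.
\end{thm}
\begin{proof}
Fix $R_0,R_1,\dots$. The map $\pi$ is uniformly expansive. Pulling back a suitable cover of $Q$, we get $G=Z_0\cup\dots\cup Z_k$ and a number $E$ such that each $R_i$-component $L$ of $Z_i$ has image of diameter at most $E$. Choose $C$ so that every element of $\bar B(1,E)\subset Q$ has a lift in $\bar B(1,C)\subset G$.

Pick $x_L\in L$. For $x\in L$ there is $\nu_L(x)\in K$ with $d(x_L^{-1}x,\nu_L(x))\leq C$, and we take $\nu_L(x_L)=1$. The map $\nu_L$ changes distances by at most $2C$. Since any point of $L$ is joined to $x_L$ by an $R_i$-chain in $L$, the image of $\nu_L$ lies in the subgroup $K_i$ generated by the finite set $K\cap\bar B(1,R_i+2C)$.

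The group $K_i$ does not depend on $L$ and is virtually nilpotent. Its word metric is doubling, because the cardinality of a ball of radius $r\geq1$ is comparable to a fixed power of $r$ \cite{bass}. By Assouad's theorem, $K_i$ coarsely embeds in some $\mathbb R^n$. This remains true for the metric induced from $G$, which is proper and left-invariant. Composing with the maps $\nu_L$, we see that the $R_i$-components of $Z_i$ satisfy the hypothesis of Proposition \ref{prop:euclid}. So $Z_i$ is $R_i$-coverable, and Lemma \ref{lem:assemble} applies.
\end{proof}

Induction on the derived length, with the last nontrivial term of the derived series as the kernel, gives the following.

\begin{cor}
Every countable solvable group has asymptotic property C. \qed
\end{cor}

\end{document}
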